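\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}\renewcommand{\AA}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\XX}{\mathcal X}\newcommand{\YY}{\mathcal Y}\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}\newcommand{\OO}{\mathcal O}\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cB}{\mathcal B}
\newcommand{\Xcan}{\XX^{\mathrm{can}}}\newcommand{\Ycan}{\YY^{\mathrm{can}}}
\newcommand{\rig}{\mathrm{rig}}\newcommand{\MD}{\textsf{MD}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
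\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cox lifts without $\QQ$-factoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mori dream spaces, Cox rings, good moduli spaces, root constructions}
\subjclass[2020]{14A20, 14L24, 14C20}

\begin{document}

\begin{abstract}
We show that every map $\phi\colon X\to Y$ of Mori dream spaces, $\QQ$-factorial or not and in any characteristic, has a unique minimal \emph{Cox lift} $\Phi\colon\XX\to\Ycan$. Ordinary roots no longer suffice. Instead, $\XX$ is an Artin stack with good moduli space $X$, whose Cox ring arises from $\RR(X)$ by turning the equations of finitely many prime divisors into monomials. We prove that each departure from the $\QQ$-factorial theorem of Hochenegger and Martinengo is forced, and we determine which stacks occur as Cox lifts.
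\end{abstract}

\maketitle

\section{Introduction}

A map between projective spaces is given by homogeneous polynomials. One would like to describe a map $\phi\colon X\to Y$ of Mori dream spaces in the same way, by a homogeneous homomorphism $\RR(Y)\to\RR(X)$ of Cox rings. The obstruction comes from the Weil divisors on $Y$ that are not Cartier.

In \cite{HM}, Andreas Hochenegger and Elena Martinengo solve this problem for $\QQ$-factorial $X$ and $Y$ in characteristic zero. They construct a root stack over $X$ on which $\phi$ lifts to the canonical stack $\Ycan$ of $Y$, and which is minimal with this property. Here we construct a minimal lift for arbitrary Mori dream spaces.

The canonical stacks now have infinite stabilisers, so coarse moduli spaces give way to good moduli spaces. The root $e=z^m$ of an equation $e$ gives way to the \emph{monomial root} $e=z_1^{m_1}\cdots z_k^{m_k}$. We call a lift $\XX'\to\Ycan$ of $\phi$ \emph{polystable} if it sends the generic point to a point that is closed in its fibre over $Y$. This is automatic as soon as $\phi(X)$ meets the $\QQ$-factorial locus of $Y$. Our main result is the following; Theorem~\ref{thm:lift} gives an explicit version, which needs finite generation only locally.

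\begin{maintheorem}
Let $\phi\colon X\to Y$ be any map of Mori dream spaces over an algebraically closed field. Then there is a Mori dream quotient stack $\XX$ with good moduli space $X$ such that:
\begin{enumerate}
\item $\XX$ arises from the canonical stack $\Xcan$ by monomial roots of prime divisors and of line bundles.
\item $\phi$ has a polystable lift $\Phi$, induced by a homogeneous homomorphism $\Phi^*$, and these fit into commutative squares
\[
\xymatrix@R=3ex@C=1.5em{
\RR(Y)\ar[r]^{\Phi^*}&\RR(\XX)&&\XX\ar[r]^-{\Phi}\ar[d]&\Ycan\ar[d]\\
\RR(Y;\Pic(Y))\ar[u]\ar[r]_-{\phi^*}&\RR(X)\ar[u]&&X\ar[r]_{\phi}&Y.}
\]
\item $\XX$ is minimal. Let $\XX'\to X$ be a dominant map from a Mori dream quotient stack that contracts no divisor, and let $\Psi\colon\XX'\to\Ycan$ lift $\phi$. Then $\XX'\to X$ factors through a map $\Theta\colon\XX'\to\XX$. If $\Psi$ is polystable, one can arrange that $\Phi\circ\Theta\cong\Psi$.
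\item Every endomorphism of $(\XX,\Phi)$ over $X$ is isomorphic to the identity.
\end{enumerate}
These properties determine $(\XX,\Phi)$ up to isomorphism. Following \cite{HM}, we call it the \emph{Cox lift} of $\phi$.
\end{maintheorem}

A coarse moduli map contracts no divisor, and for $\QQ$-factorial $Y$ all roots in (1) turn out to be ordinary ones. So the theorem contains \cite[Thm.~3.2]{HM}. It is sharp in the following respects.
\begin{itemize}
\item With ordinary roots it is false (Example~\ref{ex:cone2}). In fact, every stack as in (1) is the Cox lift of some map (Theorem~\ref{thm:app}).
\item If $\XX'$ may contract divisors, then in general no minimal stack exists. This happens even for $X=\PP^3$ and $\QQ$-factorial $Y$, and even if $\XX'$ is required to have good moduli space $X$ (Proposition~\ref{prop:contract}).
\item If $\phi(X)$ misses the $\QQ$-factorial locus, there is never a lift through which all lifts, polystable or not, factor compatibly (Corollary~\ref{cor:sharp}). The same corollary says exactly when ordinary roots suffice for the Cox lift and when $\Theta$ is always unique.
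\end{itemize}

A line on a cone already shows the new behaviour.

\begin{example}\label{ex:cone}
Let $Y$ be the projective cone over $\PP^1\times\PP^1$, embedded by $\OO(2,3)$. Its Cox ring is $\kk[x_1,x_2,y_1,y_2,w]$, where $\deg x_i=(1,0)$, $\deg y_i=(0,1)$ and $\deg w=(2,3)$. Let $\phi$ be the inclusion of the line $X=\{x_2=y_2=0\}$. Then $\RR(X)=\kk[e,w]$, where $e=x_1^2y_1^3$ vanishes at the vertex. There are two obvious lifts,
\[
(x_1,y_1)\mapsto(\sqrt e,1)\qquad\text{and}\qquad(x_1,y_1)\mapsto(1,\sqrt[3]{e}).
\]
The only root stack of $X$ that lies below both is $X$ itself, and on $X$ there is no lift. The Cox lift is given by
\[
\RR(\XX)=\RR(X)[z_1,z_2]/(z_1^2z_2^3-e),\qquad (x_1,y_1)\mapsto(z_1,z_2).
\]
Setting $z_2=1$ or $z_1=1$ gives back the two lifts above.
\end{example}

The idea of the proof is to keep all choices at once. Fix a prime divisor $E\subset X$. The possible multiplicities along $E$ of the pullbacks of Weil divisors form a rational polytope $P_E$. If $Y$ is $\QQ$-factorial, then $P_E$ is a point, and its denominator is the order of the root along $E$. In general, we introduce one variable for each element of the Hilbert basis of the cone over $P_E$. Factoring a lift through $\XX$ then amounts to writing lattice points of these cones as sums of basis elements.

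Florian Berchtold \cite{Berchtold} related the liftability of toric morphisms to the existence of suitable pullbacks of Weil divisors, and Lemma~\ref{lem:maps} below follows this point of view. Descriptions of rational maps by radicals are due to Gavin Brown and Jaros\l aw Buczy\'nski \cite{BB} for toric varieties. Buczy\'nski and Oskar K\k edzierski \cite{BK} obtained them for Mori dream spaces that need not be $\QQ$-factorial. Over a discrete valuation ring, lifting after a root is the subject of the valuative criteria in \cite{BV,BIS}. Thus the use of roots to obtain \emph{some} lift is well established, and our contribution is the minimal one. Hochenegger, Martinengo and Fabio Tonini \cite[Thm.~3.8]{HMT} removed the assumptions that \cite{HM} makes on the units and the Picard group of the total coordinate space of $X$. Their improvement still concerns $\QQ$-factorial varieties.

Our tools also have predecessors. Relations $e=z_1^{m_1}\cdots z_k^{m_k}$ occur in the Cox rings of varieties with torus action computed by J\"urgen Hausen and Hendrik S\"u\ss\ \cite{HS}. Monomial roots of divisors are pulled back from fantastacks \cite{GS} over $\AA^1$. The formal sum $\sum P_E\otimes E$ is a polyhedral divisor in the sense of \cite{AH}.

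\medskip
Section~\ref{sec:prelim} sets up Mori dream quotient stacks, canonical stacks and monomial roots. Section~\ref{sec:lift} contains the construction of the Cox lift, followed by examples and counterexamples. In Section~\ref{sec:app} we characterise the stacks obtained by monomial roots.

\subsubsection*{Notations and Conventions}
The field $\kk$ is algebraically closed, of any characteristic. Varieties are irreducible and separated. Stacks are algebraic and of finite type over $\kk$, with separated quasi-compact diagonal, and diagrams of stacks commute up to $2$-isomorphism. We have $0\in\NN$, and $\eta_Z$ is the generic point of $Z$. For a finitely generated abelian group $A$ we put $G_A=\Spec\kk[A]$.

A map $\pi\colon\XX\to X$ is a \emph{good moduli space} \cite{Alper} if $\pi_*$ is exact on quasi-coherent sheaves and $\pi_*\OO_\XX=\OO_X$. The basic example is $[\Spec_X\cB/G_A]\to X$ for an $A$-graded algebra $\cB$ with $\cB_0=\OO_X$.

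\section{Preliminaries}\label{sec:prelim}

Much of the first two subsections is known in characteristic zero, see \cite{ADHL,HMT}. We include short proofs that work in every characteristic.

\subsection*{Mori dream spaces and stacks}

A \emph{Mori dream space} is a normal variety $X$ with $H^0(X,\OO^*)=\kk^*$ whose class group and Cox ring $\RR(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\OO(D))$ are finitely generated. We assume neither completeness nor $\QQ$-factoriality. The subring with degrees in $\Pic(X)$ is denoted by $\RR(X;\Pic(X))$. The Cox ring of a stack is formed with its Picard group.

\begin{definition}
A stack $\TT$ is \emph{factorial} if it is irreducible and normal and every prime divisor on it is Cartier. We write $\Div(\TT)$ for its group of divisors and $\ord_F$ for the multiplicity along a prime divisor $F$.

A factorial stack $g\colon\TT\to X$ over a normal variety is \emph{admissible} if $g$ is dominant and \emph{contracts no divisor}. The latter means that $g(\eta_F)$ has codimension at most one in $X$ for every prime divisor $F$.
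\end{definition}

For instance, a factorial stack is admissible if it is flat over $X$, or if it is separated with coarse moduli space $X$.

A graded ring is \emph{graded factorial} if its non-zero homogeneous elements are closed under multiplication and, up to homogeneous units, form a free commutative monoid. The generators of this monoid are called \emph{h-irreducible}.

\begin{definition}\label{def:md}
A \emph{Mori dream quotient stack}, or \emph{\MD-quotient stack}, is a stack $[U/G_A]$ where
\begin{enumerate}
\item $A$ is a finitely generated abelian group;
\item $S$ is a finitely generated $A$-graded $\kk$-algebra which is graded factorial and whose homogeneous units are constant;
\item $U\subset\Spec S$ is open and invariant, with complement of codimension at least two.
\end{enumerate}
\end{definition}

The stacks of this name in \cite{HM} are of this form. The main difference is that we do not ask for separatedness.

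\begin{lemma}\label{lem:md}
Let $\TT=[U/G_A]$ be as in Definition~\ref{def:md}.
\begin{enumerate}
\item $\TT$ is factorial, $\Pic(\TT)=A$ and $\RR(\TT)=S$. Its prime divisors correspond to the h-irreducible elements of $S$ up to scalars.
\item Every map $\Theta\colon\TT'\to\TT$ of \MD-quotient stacks is induced by a homogeneous homomorphism $\RR(\TT)\to\RR(\TT')$, unique up to a character $A\to\kk^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a lattice $\tilde A$ with a surjection $a\mapsto\bar a$ onto $A$, and put $\tilde S=\bigoplus_{a\in\tilde A}S_{\bar a}$. Then $\TT=[\tilde U/G_{\tilde A}]$, where $\tilde U\subset\Spec\tilde S$ again has complement of codimension at least two. The ring $\tilde S$ is graded factorial and $\tilde A$ is torsion-free. Hence $\tilde S$ is a domain and its h-irreducible elements are prime. Inverting them gives a Laurent polynomial ring over a field. By Nagata's criterion $\tilde S$ is factorial, and so is $\TT$.

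Prime divisors on $\TT$ correspond to homogeneous primes of height one in $\tilde S$. Line bundles correspond to graded reflexive $\tilde S$-modules of rank one. Such a module is a shift of a homogeneous divisorial ideal, hence isomorphic to some $\tilde S(a)$. It is trivial exactly if $a$ is the degree of a unit, that is, if $\bar a=0$. Its space of sections on $\TT$ is $S_{\bar a}$.

(2) Choose isomorphisms $\Theta^*\OO(a)\cong\OO(\Theta^*a)$ for $a\in A$. Their failure to be multiplicative is a symmetric $2$-cocycle with values in $\kk^*$. As $\Ext^1(A,\kk^*)=0$, they can be made multiplicative, uniquely up to a character. They then define an equivariant map of the covering torsors, and on global sections the required homomorphism.
\end{proof}

\subsection*{Canonical stacks}

Let $W$ be a variety and $\Gamma$ a lattice. By a \emph{fractional algebra} we mean a graded $\OO_W$-subalgebra
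\[
\cB=\bigoplus_{D\in\Gamma}\cB_D\,t^D\subset\kk(W)[\Gamma],
\]
locally of finite type, where $\cB_0=\OO_W$ and every $\cB_D\subset\kk(W)$ is a non-zero coherent subsheaf. Looking at a basis of $\Gamma$ and its negative, we find a dense open subset $W^0\subset W$ over which $\cB=\OO_W[\Gamma]$.

\begin{lemma}\label{lem:maps}
Let $\cB$ be a fractional algebra and $\psi\colon\TT\to W$ a dominant map from a factorial stack. Maps $\TT\to[\Spec_W\cB/G_\Gamma]$ over $W$ have no non-trivial automorphisms. Their isomorphism classes correspond to the homomorphisms $\delta=\sum_F\delta_F\cdot F\colon\Gamma\to\Div(\TT)$ such that
\begin{equation}\label{eq:regular}
\delta_F(D)+\ord_F(\psi^*b)\ge0
\end{equation}
for all prime divisors $F$, all $D\in\Gamma$ and all non-zero $b$ in the stalk of $\cB_D$ at $\psi(\eta_F)$. Composing with a map $\TT'\to\TT$, where $\TT'$ is factorial and dominates $W$, corresponds to pulling back $\delta$.
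\end{lemma}

\begin{proof}
Such a map consists of a $G_\Gamma$-torsor, given by a graded algebra $\bigoplus L_D$ of line bundles, and a graded homomorphism $\psi^*\cB\to\bigoplus L_D$. Over $W^0$ the images of the units $t^D$ trivialise the $L_D$ multiplicatively. Let $\delta(D)$ be the divisor of this rational section of $L_D$. There is a unique isomorphism $\bigoplus L_D\cong\bigoplus\OO(\delta(D))$ under which the homomorphism becomes $bt^D\mapsto\psi^*b$.

Conversely, let $\delta$ be given. Since $\TT$ is normal, this formula defines a regular homomorphism exactly if \eqref{eq:regular} holds. The divisors $\delta(D)$ lie over $W\setminus W^0$, so they can be pulled back to $\TT'$, and the last claim follows.
\end{proof}

\begin{definition}\label{def:can}
A normal variety $X$ is \emph{locally Mori dream} if there is a finitely generated subgroup $\Lambda\subset\WDiv(X)$ mapping onto $\Cl(X)/\Pic(X)$ such that
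\[
\cS=\bigoplus_{D\in\Lambda}\OO_X(D)\,t^D
\]
is locally of finite type. Its \emph{canonical stack} is $\Xcan=[\Spec_X\cS/G_\Lambda]$.
\end{definition}

This class contains all smooth varieties and all $\QQ$-factorial varieties with finitely generated class group. It is closed under passing to open subsets.

\begin{proposition}\label{prop:can}
\begin{enumerate}
\item Let $X$ be locally Mori dream. Then $\Xcan$ is admissible with good moduli space $X$, and $\Div(\Xcan)=\WDiv(X)$. Every admissible stack has a map to $\Xcan$ over $X$, unique up to unique isomorphism. In particular, $\Xcan$ does not depend on $\Lambda$.
\item A Mori dream space $X$ is locally Mori dream, and $\Xcan$ is an \MD-quotient stack with Picard group $\Cl(X)$ and Cox ring $\RR(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use twice the following fact. If an open subset of a normal affine variety has the same regular functions as the whole variety, then its complement has codimension at least two.

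(1) Over the smooth locus of $X$, the scheme $\Spec_X\cS$ is a $G_\Lambda$-torsor. For an affine open $X'\subset X$, the ring $H^0(X',\cS)$ is the ring of functions of this torsor over $X'_{\mathrm{sm}}$. Hence $\Spec_X\cS$ is normal, and the torsor has complement of codimension at least two. So the prime divisors of $\Xcan$ are those of $X$. A divisor $D\in\Lambda$ becomes the divisor of $t^D$ on $\Spec_X\cS$. As $\Lambda$ and the Cartier divisors generate $\WDiv(X)$, the stack $\Xcan$ is factorial.

Let $g\colon\TT\to X$ be admissible. Every $D\in\Lambda$ has a local equation $f$ at $g(\eta_F)$. Condition \eqref{eq:regular} for $\pm D$ says precisely that $\delta_F(D)=\ord_F(g^*f)$. So there is exactly one $\delta$.

(2) Choose $\Lambda$ mapping onto $\Cl(X)$. The non-zero homogeneous elements of $S=\RR(X)$, up to scalars, are the effective divisors. So $S$ is graded factorial with constant homogeneous units. In the notation of the proof of Lemma~\ref{lem:md}, we have $H^0(X,\cS)=\tilde S$. The complement of an affine open $X'\subset X$ is a divisor. If $f\in\tilde S$ is its equation, then $H^0(X',\cS)=\tilde S_f$. Hence $\Spec_X\cS$ is an open subset of $\Spec\tilde S$ with the same regular functions.
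\end{proof}

\subsection*{Monomial roots}

Let $m=(m_1,\dots,m_k)$ be a non-empty tuple of positive integers. The monomial $z^m=z_1^{m_1}\cdots z_k^{m_k}$ defines maps $[\AA^k/\Gm^k]\to[\AA^1/\Gm]$ and $B\Gm^k\to B\Gm$.

\begin{definition}
The \emph{monomial roots of type $m$} of an effective Cartier divisor $E$ and of a line bundle $L$ on a stack $\TT$ are
\[
\sqrt[m]{E/\TT}=\TT\times_{[\AA^1/\Gm]}[\AA^k/\Gm^k]
\qquad\text{and}\qquad
\sqrt[m]{L/\TT}=\TT\times_{B\Gm}B\Gm^k .
\]
On the first stack, $Z_i$ denotes the divisor $\{z_i=0\}$.
\end{definition}

For $k=1$ these are the \emph{ordinary} roots of \cite{Cadman,AGV}. The root of type $(1,1)$ of the trivial line bundle is $\TT\times B\Gm$.

\begin{remark}\label{rem:univ}
Let $g\colon\TT'\to\TT$ be a map from a factorial stack whose image is not contained in $E$. By definition, lifts of $g$ to $\sqrt[m]{E/\TT}$ correspond to decompositions $g^*E=\sum m_iC_i$ with effective divisors $C_i$, and they have no non-trivial automorphisms. Here $C_i$ is the pullback of $Z_i$.
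\end{remark}

\begin{proposition}\label{prop:roots}
Let $\TT$ be a factorial stack, and let $\rho\colon\TT'\to\TT$ be the monomial root of type $m$ of a prime divisor $E$ or of a line bundle $L$.
\begin{enumerate}
\item $\TT'$ is factorial. In the first case $\rho^*E=\sum m_iZ_i$, where the $Z_i$ are distinct prime divisors dominating $E$, and the remaining prime divisors are the $\rho^*F$ with $F\neq E$ prime. In the second case the prime divisors are the $\rho^*F$ with $F$ prime.
\item If $\TT$ is admissible over $X$, or has good moduli space $X$, then the same holds for $\TT'$.
\item Let $\TT$ be an \MD-quotient stack with Picard group $A$ and Cox ring $S$. Let $a\in A$ be the class of $E$ or $L$, and $e\in S$ the equation of $E$. Then $\TT'$ is an \MD-quotient stack with Picard group $A'=(A\oplus\ZZ^k)/\ZZ(a,-m)$. Its Cox ring is $S'=S[z_1,\dots,z_k]/(z^m-e)$ in the first case and $S$ in the second.
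\end{enumerate}
\end{proposition}

\begin{proof}
The root of a line bundle is a gerbe under the diagonalisable group $\ker(\Gm^k\to\Gm)$. So $\rho$ is a smooth homeomorphism, $\rho_*$ is exact and $\rho_*\OO=\OO$. In the situation of (3) we have $\TT'=[U/G_{A'}]$, and $A\to A'$ is injective. This proves all claims for line bundles, and we turn to divisors.

(1) Let $T\to\TT$ be a smooth affine chart on which $E$ has an equation $e$. Then $T\times_\TT\TT'=[V/\Gm^k]$, where
\[
V=\{z^m=ue\}\subset T\times\AA^k\times\Gm
\]
and the coordinate $u$ of $\Gm$ has degree $m$. The map $V\to T$ is flat with Cohen--Macaulay fibres, so $V$ satisfies $(S_2)$. Over $\{e\neq0\}$ it is a $\Gm^k$-torsor. The rest of $V$ is covered by the Cartier divisors
\[
\{z_i=0\}=\{e=0\}\times\AA^{k-1}\times\Gm .
\]
These are reduced, so $V$ is regular at their generic points. Hence $V$ is normal. The map $\rho$ is an isomorphism outside $E$, and this part of $\TT'$ is dense by flatness. So $\TT'$ is irreducible.

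By the last display, $Z_i\to E$ is smooth and surjective with geometrically irreducible fibres. Thus the $Z_i$ are prime, and they are clearly distinct. For a prime divisor $F\neq E$, flatness shows that $\rho^*F$ has no component over $E$, so it is prime. We have now listed all prime divisors of $\TT'$, and each is Cartier.

(2) Admissibility follows from (1). The degree zero part of $\OO(V)$ is $\OO(T)$, so $\rho_*$ is exact and $\rho_*\OO=\OO$.

(3) We have $G_{A'}=G_A\times_{\Gm}\Gm^k$ and $\TT'=[(U\times_{\AA^1}\AA^k)/G_{A'}]$. The ring $S'$ is a free $S$-module on the monomials $z^c$ not divisible by $z^m$. Their exponents form a system of representatives of $A'/A=\ZZ^k/\ZZ m$. So a non-zero homogeneous element of $S'$ is uniquely a homogeneous element of $S$ times one of these monomials. After replacing each factor $e$ by $z^m$, it is uniquely of the form $sz^c$ with $c\in\NN^k$ and $s\in S$ homogeneous and not divisible by $e$. Hence $S'$ is graded factorial with constant homogeneous units. The condition on the codimension is preserved because $S'$ is flat over $S$.
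\end{proof}

\section{The Cox lift}\label{sec:lift}

Throughout this section, $\phi\colon X\to Y$ is a map of locally Mori dream varieties.

\begin{definition}
A \emph{lift} of $\phi$ is a pair $(\TT,\Psi)$, where $g\colon\TT\to X$ is admissible and $\Psi\colon\TT\to\Ycan$ lies over $\phi\circ g$. A \emph{morphism} $(\TT,\Psi)\to(\TT',\Psi')$ is a map $\Theta\colon\TT\to\TT'$ over $X$ together with an isomorphism $\Psi'\circ\Theta\cong\Psi$.
\end{definition}

Fix $\Lambda$ and $\cS$ for $Y$ as in Definition~\ref{def:can}. For a point $p\in Y$, let $\Lambda_p\subset\Lambda$ consist of the divisors that are Cartier at $p$. These are the degrees of the homogeneous units of the stalk $\cS_p$. We have $\Lambda/\Lambda_p=\Cl(\OO_{Y,p})$, and we write $\sigma(p)$ for the rank of this group. The $\QQ$-factorial locus of $Y$ is the open set $\{\sigma=0\}$. We put
\[
q=\phi(\eta_X),\qquad W=\overline{\{q\}},\qquad\Gamma=\Lambda_q,
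\]
and $q_E=\phi(\eta_E)$ for a prime divisor $E\subset X$.

\subsection*{The generic point}

Choose units $u_D\in\cS_q$ of degree $D\in\Gamma$ with $u_{D+D'}=u_Du_{D'}$. Define an additive map $\beta\colon\cS_q\to\kk(W)[\Gamma]$ on elements $s$ of degree $D$ by
\[
\beta(s)=\begin{cases}(s/u_D)|_W\cdot t^D&\text{if }D\in\Gamma,\\0&\text{otherwise.}\end{cases}
\]
For homogeneous $s$ we have $\beta(s)\ne0$ if and only if $s$ is a unit. It follows that $\beta$ is a surjective ring homomorphism whose kernel is the unique maximal homogeneous ideal of $\cS_q$. The image $\cB$ of the sheaf $\cS$ under $\beta$ is a fractional algebra on $W$. We set
\[
\WW=[\Spec_W\cB/G_\Lambda]\qquad\text{and}\qquad\WW^\rig=[\Spec_W\cB/G_\Gamma].
\]
Then $\WW\subset\Ycan$ is the closure of the unique closed point of the fibre over $q$. So a lift is \emph{polystable} exactly if it factors through $\WW$.

Note that $\WW=\WW^\rig\times_{BG_\Gamma}BG_\Lambda$. Choose a basis $D_1,\dots,D_r$ of $\Lambda$ such that $d_1D_1,\dots,d_sD_s$ is a basis of $\Gamma$. Then $\WW$ arises from $\WW^\rig$ by taking roots of line bundles of orders $d_1,\dots,d_s$ and multiplying with $r-s=\sigma(q)$ copies of $B\Gm$. All these operations are monomial roots of line bundles.

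\begin{lemma}\label{lem:poly}
If $(\TT,\Psi)$ is a lift, then there is a polystable lift with the same stack $\TT\to X$. If $\sigma(q)=0$, then every lift is polystable.
\end{lemma}

\begin{proof}
Put $\psi=\phi\circ g$. The map $\Psi$ consists of a torsor $\bigoplus_{D\in\Lambda}L_D$ and a graded homomorphism $\alpha\colon\psi^*\cS\to\bigoplus L_D$. Let $s$ be a homogeneous section of $\cS$ on a neighbourhood of $q$, with $\beta(s)=0$. If its degree $D$ lies in $\Gamma$, then the function $s/u_D$ vanishes on $W$. So $\alpha(s)$ vanishes on a dense open substack, and hence is zero. Therefore the part of $\alpha$ with degrees in $\Gamma$ factors through $\psi^*\cB$. Together with the given torsor, this defines a map $\TT\to\WW$ over $\psi$.

If $\Lambda/\Gamma$ is finite, then every $s$ as above has a power whose degree lies in $\Gamma$. As $\TT$ is reduced, $\alpha(s)=0$. So $\Psi$ itself factors through $\WW$.
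\end{proof}

\subsection*{The polytope of a prime divisor}

Let $E\subset X$ be a prime divisor. Write $v_E(b)=\ord_E(\phi^*b)$ for $b\in\kk(W)^*$.

\begin{definition}
Let $M_E$ be the monoid of all $(n,\lambda)\in\NN\times\Hom(\Gamma,\ZZ)$ such that
\[
\lambda(D)+n\,v_E(b)\ge0\qquad\text{for all $D\in\Gamma$ and $0\neq b\in(\cB_D)_{q_E}$.}
\]
Let $P_E\subset\Hom(\Gamma,\mathbb R)$ be the set of real solutions $\lambda$ for $n=1$.
\end{definition}

\begin{proposition}\label{prop:polytope}
The set $P_E$ is a non-empty rational polytope of dimension $\sigma(q_E)-\sigma(q)$, and $M_E$ consists of the lattice points in the cone over $\{1\}\times P_E$. For all but finitely many $E$ we have $P_E=\{0\}$.
\end{proposition}

\begin{proof}
Let $b_1t^{D_1},\dots,b_lt^{D_l}$ be non-zero generators of $\cB_{q_E}$ as an algebra over $\OO_{W,q_E}$. The valuation $v_E$ is non-negative on $\OO_{W,q_E}$. So it suffices to impose the inequalities for these generators, and $P_E$ is defined by
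\[
\ell_j(\lambda):=\lambda(D_j)+v_E(b_j)\ge0,\qquad j=1,\dots,l.
\]
Since no $\cB_D$ is zero, the $D_j$ generate $\Gamma$ as a monoid. Hence $P_E$ is bounded, and $(0,\lambda)\in M_E$ only for $\lambda=0$.

Suppose that $\sum c_jD_j=0$ with $c\in\NN^l$. Then $b^c=\prod b_j^{c_j}$ lies in $\OO_{W,q_E}$. So $\sum c_j\ell_j$ is the constant $v_E(b^c)\geq0$. By Farkas' lemma, $P_E$ is not empty. This also gives the description of $M_E$. Moreover, $v_E(b^c)=0$ only if $b^c$ is a unit, because $\OO_{W,q_E}\to\OO_{X,\eta_E}$ is a local homomorphism.

The affine hull of $P_E$ is cut out by those $\ell_j$ that vanish identically on $P_E$. For such a $j$, linear programming duality gives $c\in\NN^l$ with $c_j>0$ and $\sum c_i\ell_i=0$. Then $b^c$ is a unit of $\OO_{W,q_E}$. Lift the generators to homogeneous elements $s_i\in\cS_{q_E}$. The product $\prod s_i^{c_i}\in\OO_{Y,q_E}$ restricts to $b^c$, so it is a unit. Hence $s_j$ is a unit and $D_j\in\Lambda_{q_E}$. Conversely, if $D\in\Lambda_{q_E}$, then $\cB_{q_E}$ contains a unit $bt^D$, which forces $\lambda(D)=-v_E(b)$ on $P_E$. Therefore
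\[
\dim P_E=\rk\Gamma-\rk\Lambda_{q_E}=\sigma(q_E)-\sigma(q).
\]

Finally, $q_E\in W^0$ for all but finitely many $E$. For these, the inequalities say that $\lambda\ge0$ on all of $\Gamma$, so $P_E=\{0\}$.
\end{proof}

By Gordan's lemma, $M_E$ is generated by its \emph{Hilbert basis} $I_E$, the finite set of non-zero elements that are not sums of two non-zero elements. We write $\mu=(n_\mu,\lambda_\mu)$ for $\mu\in I_E$. The set $I_E$ is not empty, and all $n_\mu$ are positive. If $P_E=\{0\}$, then $I_E=\{(1,0)\}$.

\subsection*{The construction}

\begin{theorem}\label{thm:lift}
Every map $\phi\colon X\to Y$ of locally Mori dream varieties has a polystable lift $(\XX,\Phi)$ with good moduli space $X$ such that:
\begin{enumerate}
\item $\XX$ arises from $\Xcan$ by taking the monomial root of type $(n_\mu)_{\mu\in I_E}$ of each prime divisor $E$ with $P_E\neq\{0\}$, followed by monomial roots of line bundles. The latter form a gerbe whose band has character group $\Cl(\OO_{Y,q})$.
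\item If $X$ and $Y$ are Mori dream spaces, then $\XX$ is an \MD-quotient stack with
\[
\RR(\XX)=\RR(X)[z_{E,\mu}]\Big/\Big(e_E-\prod_{\mu\in I_E}z_{E,\mu}^{n_\mu}\Big),
\]
where $E$ runs through the divisors in (1) and $e_E$ is the equation of $E$. The map $\Phi$ is induced by a homogeneous homomorphism $\Phi^*\colon\RR(Y)\to\RR(\XX)$ extending $\phi^*\colon\RR(Y;\Pic(Y))\to\RR(X)$.
\item Every polystable lift has a morphism to $(\XX,\Phi)$, and only finitely many up to isomorphism. An admissible stack carries a lift of $\phi$ if and only if it maps to $\XX$ over $X$.
\item Every endomorphism of $(\XX,\Phi)$ is isomorphic to the identity.
\end{enumerate}
Among polystable lifts, $(\XX,\Phi)$ is determined up to isomorphism by (3) and (4).
\end{theorem}

\begin{proof}
We first lift $\phi$ to $\WW^\rig$ and then pull back the gerbe $\WW\to\WW^\rig$.

\step{Step (A): Roots of divisors}
Let $\XX^\rig$ be the fibre product over $\Xcan$ of the finitely many monomial roots of divisors listed in (1). We may take them one after another, since by Proposition~\ref{prop:roots} the other prime divisors stay prime at each step. By Propositions~\ref{prop:can} and~\ref{prop:roots}, the stack $\XX^\rig$ is admissible with good moduli space $X$.

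Its prime divisors are the $Z_{E,\mu}$, where $E$ runs through all prime divisors of $X$ and $\mu\in I_E$. If $P_E=\{0\}$, this just means the pullback of $E$. The divisor $Z_{E,\mu}$ dominates $E$, and its valuation on $\kk(X)$ is $n_\mu\ord_E$. Consider the homomorphism
\begin{equation}\label{eq:delta}
\Gamma\to\Div(\XX^\rig),\qquad D\mapsto\sum_E\sum_{\mu\in I_E}\lambda_\mu(D)\,Z_{E,\mu}.
\end{equation}
The sum is finite. Condition \eqref{eq:regular} along $Z_{E,\mu}$ is the statement that $\mu\in M_E$. So Lemma~\ref{lem:maps} gives a map $\Phi^\rig\colon\XX^\rig\to\WW^\rig$.

\step{Step (B): Roots of line bundles}
Put $\XX=\XX^\rig\times_{\WW^\rig}\WW$, and let $\Phi$ be the projection to $\WW\subset\Ycan$. We saw that $\WW\to\WW^\rig$ is a gerbe under $G_{\Lambda/\Gamma}$ composed of monomial roots of line bundles. So $\XX$ satisfies (1). By Proposition~\ref{prop:roots} it is admissible with good moduli space $X$, and its prime divisors are the pullbacks of the $Z_{E,\mu}$.

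\step{Step (C): Cox rings}
Let $X$ and $Y$ be Mori dream spaces. Propositions~\ref{prop:can} and~\ref{prop:roots} give the description of $\RR(\XX)$, and Lemma~\ref{lem:md} gives $\Phi^*$. On $\RR(Y;\Pic(Y))$, both $\Phi^*$ and $\phi^*$ pull back sections along $\XX\to Y$, using two multiplicative identifications of the pulled-back line bundles. So they differ by a character $\Pic(Y)\to\kk^*$. As $\kk^*$ is divisible, this character extends to $\Cl(Y)$. Twisting $\Phi^*$ accordingly proves (2).

\step{Minimality}
Let $(\TT,\Psi)$ be a polystable lift with structure map $g$. Let $\delta\colon\Gamma\to\Div(\TT)$ correspond to the composition $\Psi^\rig\colon\TT\to\WW\to\WW^\rig$. Since $\TT$ is admissible, a prime divisor $F$ on it is of one of two kinds.
\begin{itemize}
\item $F$ dominates $X$. Then $\eta_F$ maps to $q\in W^0$, and \eqref{eq:regular} gives $\delta_F=0$.
\item $F$ dominates a prime divisor $E$. Then $\ord_F\circ g^*=n_F\ord_E$ for some $n_F\ge1$, and \eqref{eq:regular} says that $(n_F,\delta_F)\in M_E$.
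\end{itemize}

By the definition of $\XX$ as a fibre product, a morphism $(\TT,\Psi)\to(\XX,\Phi)$ is the same as a map $\Theta\colon\TT\to\XX^\rig$ over $X$ with $\Phi^\rig\circ\Theta\cong\Psi^\rig$. Such an isomorphism is unique if it exists, by Lemma~\ref{lem:maps}.

By Proposition~\ref{prop:can} there is a unique map $\TT\to\Xcan$ over $X$. It pulls $E$ back to $\sum n_FF$, the sum over the $F$ that dominate $E$. By Remark~\ref{rem:univ}, a map $\Theta\colon\TT\to\XX^\rig$ over $X$ therefore amounts to numbers $c_{F,\mu}\in\NN$, for $F$ dominating $E$ and $\mu\in I_E$, with $n_F=\sum_\mu c_{F,\mu}n_\mu$. Here $\Theta^*Z_{E,\mu}=\sum_Fc_{F,\mu}F$. Pulling back \eqref{eq:delta}, we see that $\Phi^\rig\circ\Theta\cong\Psi^\rig$ if and only if $\delta_F=\sum_\mu c_{F,\mu}\lambda_\mu$ for all these $F$.

Altogether, isomorphism classes of morphisms $(\TT,\Psi)\to(\XX,\Phi)$ correspond to choices of a decomposition
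\begin{equation}\label{eq:decomp}
(n_F,\delta_F)=\sum_{\mu\in I_E}c_{F,\mu}\,\mu\qquad\text{in }M_E
\end{equation}
for each $F$ of the second kind. Decompositions exist because $I_E$ generates $M_E$. There are finitely many for each $F$, and only one if $P_E=\{0\}$. Together with Lemma~\ref{lem:poly}, this proves (3).

\step{Uniqueness}
Take $(\TT,\Psi)=(\XX,\Phi)$. For $F=Z_{E,\mu}$, the left hand side of \eqref{eq:decomp} is $\mu$ itself, which has only the trivial decomposition. This proves (4). Two polystable lifts satisfying (3) have morphisms in both directions, and by (4) these are inverse to each other.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Mori dream spaces are locally Mori dream by Proposition~\ref{prop:can}, and the stacks $\XX'$ in (3) are admissible by Lemma~\ref{lem:md}. So Theorem~\ref{thm:lift} gives (1)--(4). Any stack satisfying (1) is an admissible \MD-quotient stack by Proposition~\ref{prop:roots}, so uniqueness follows as above.
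\end{proof}

\begin{remark}\label{rem:formula}
The construction computes $\Phi^*$ up to scalars. Choose $\Lambda$ mapping onto $\Cl(Y)$, and view a homogeneous $r\in\RR(Y)$ as a section of $\cS$. If the divisor of $r$ contains $\phi(X)$, then $\Phi^*(r)=0$. Otherwise $\beta(r)=bt^D\neq0$, and $\Phi^*(r)$ vanishes along $Z_{E,\mu}$ to order $\lambda_\mu(D)+n_\mu v_E(b)$.
\end{remark}

\begin{remark}
For a rational map $X\dashrightarrow Y$ of Mori dream spaces, Theorem~\ref{thm:lift} applies to the domain of definition. If $Y$ is complete, this domain has complement of codimension at least two. It is then a Mori dream space with Cox ring $\RR(X)$, so part (2) applies as well.
\end{remark}

Next we determine when the stronger features of the $\QQ$-factorial case persist.

\begin{corollary}\label{cor:sharp}
Let $N\subset Y$ be the non-$\QQ$-factorial locus.
\begin{enumerate}
\item $\XX$ arises from $\Xcan$ by ordinary roots if and only if $\phi^{-1}(N)$ has codimension at least two in $X$.
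\item There is a lift receiving a morphism from every lift if and only if $\phi(X)\not\subset N$. In this case $(\XX,\Phi)$ is such a lift.
\item There is a terminal polystable lift if and only if all monoids $M_E$ are free. In this case it is $(\XX,\Phi)$. This holds in particular in the situation of (1).
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The condition means that $\sigma(q)=0$ and $\sigma(q_E)=0$ for all $E$. By Proposition~\ref{prop:polytope}, it is equivalent to $\sigma(q)=0$ and $|I_E|=1$ for all $E$. In that case the construction uses only ordinary roots. Otherwise $\XX$ has an infinite stabiliser over the smooth locus of $X$: the generic stabiliser has dimension $\sigma(q)$, and over a general point of $E$ there is one of dimension $\sigma(q)+|I_E|-1$. Ordinary roots cannot produce this.

(2) If $\sigma(q)=0$, use Lemma~\ref{lem:poly} and Theorem~\ref{thm:lift}. Suppose now that $D\in\Lambda$ has infinite order modulo $\Gamma$. The part of $\cS_q/\mathfrak m_q\cS_q$ with degrees in $\NN D$ is a finitely generated algebra. By Nakayama's lemma it is non-zero in each of these degrees. So there is an $s_+\in\cS_q$ of degree $iD$, with $i>0$, that is not nilpotent modulo $\mathfrak m_q\cS_q$. In the same way we find $s_-$, and after taking powers we may assume that it has degree $-iD$. As $iD\notin\Gamma$, we have $s_+s_-\in\mathfrak m_q$.

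For each sign, $\Spec(\cS_q\otimes_{\OO_{Y,q}}\kk(X))$ has a closed point at which $s_\pm$ does not vanish. Spreading it out gives a smooth variety, flat over $X$, with a lift that pulls $s_\pm$ back to a non-zero section. If both lifts had morphisms to $(\TT,\Psi)$, then $\Psi^*s_+$ and $\Psi^*s_-$ would be non-zero sections with product zero on a dense open substack of $\TT$. This is impossible, as $\TT$ is integral.

(3) If all $M_E$ are free, the decompositions \eqref{eq:decomp} are unique, so $(\XX,\Phi)$ is terminal. Conversely, a terminal polystable lift is isomorphic to $(\XX,\Phi)$ by Theorem~\ref{thm:lift}. Suppose that some $\nu\in M_E$ has two decompositions. Run Steps (A) and (B) with $\{\nu\}$ in place of $I_E$. By \eqref{eq:decomp}, the resulting polystable lift has two non-isomorphic morphisms to $(\XX,\Phi)$.
\end{proof}

\subsection*{Examples and counterexamples}

\begin{example}\label{ex:cone2}
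We return to Example~\ref{ex:cone}. Let $\Lambda$ be generated by $D_1=\{x_1=0\}$ and $D_2=\{y_1=0\}$. These divisors meet $X$ only in the point $E=\{e=0\}$. So $\Gamma=\Lambda$, we can take $u_D=t^D$, and $E$ is the only point with a non-zero polytope. There $\cB$ is generated by $t^{D_1}$, $t^{D_2}$ and $(\frac we\,t^{2D_1+3D_2})^{\pm1}$. Hence
\[
M_E=\{(n,\lambda_1,\lambda_2)\in\NN^3\mid n=2\lambda_1+3\lambda_2\},\qquad I_E=\{(2,1,0),(3,0,1)\}.
\]
This gives the Cox lift stated in the introduction.

No stack with coarse moduli space $X$ can take its place, even if we ignore compatibility with the maps to $\Ycan$. Indeed, let $\TT$ be a separated factorial stack with coarse moduli space $X$ that carries a lift. There is a single prime divisor $F$ over $E$. By Lemma~\ref{lem:poly} and the description of $M_E$, we have $n_F\ge2$. If both $\sqrt[2]{E/X}$ and $\sqrt[3]{E/X}$ mapped to $\TT$ over $X$, then $n_F$ would divide $2$ and $3$. So the statement of \cite[Thm.~3.2]{HM} does not extend verbatim, even to maps from $\PP^1$ to projective toric threefolds.
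\end{example}

\begin{example}
Now let $Y$ be the cone over $\PP^1\times\PP^1$ embedded by $\OO(1,1)$. Let $\phi\colon\PP^1\to Y$ be the double cover of the line $\{x_2=y_2=0\}$ given by $x_1y_1\mapsto e^2$ and $w\mapsto w^2$. Then $M_E=\{(n,\lambda_1,\lambda_2)\in\NN^3\mid 2n=\lambda_1+\lambda_2\}$, with Hilbert basis $(1,2,0)$, $(1,1,1)$, $(1,0,2)$. By Remark~\ref{rem:formula}, the Cox lift is
\[
e=z_1z_2z_3,\qquad x_1\mapsto z_1^2z_2,\qquad y_1\mapsto z_2z_3^2 .
\]
Here $M_E$ is not free. The lift $x_1,y_1\mapsto e$, considered on $\sqrt[2]{E/\PP^1}$, factors in two ways: $(z_1,z_2,z_3)$ can be sent to $(\sqrt e,1,\sqrt e)$ or to $(1,e,1)$.

For the inclusion of the vertex into $Y$, the Cox lift is $B\Gm\to\Ycan$. The fibre of $\Ycan$ over the vertex has two components, $\{x_1=x_2=0\}$ and $\{y_1=y_2=0\}$, and no irreducible stack covers both. This is the obstruction in Corollary~\ref{cor:sharp}(2).
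\end{example}

One might hope for minimality among \emph{all} \MD-quotient stacks with good moduli space $X$, perhaps after enlarging $\XX$. This is impossible, because finite generation would fail.

\begin{proposition}\label{prop:contract}
There are a map $\phi\colon\PP^3\to Y=\PP(1,1,2,2,2,2)$ and \MD-quotient stacks $\TT_1,\dots,\TT_9$ with good moduli space $\PP^3$ such that:
\begin{enumerate}
\item each $\TT_i$ has a map to $\Ycan$ over $\phi$;
\item if $\TT$ is a factorial stack with good moduli space $\PP^3$ and a map to $\Ycan$ over $\phi$, then some $\TT_i$ has no map to $\TT$ over $\PP^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,f_2\in\kk[x_0,x_1,x_2]$ be general cubics. They define cones $C_1,C_2\subset\PP^3$, which meet in nine lines $L_1,\dots,L_9$. Write $y_0,y_1,w_0,\dots,w_3$ for the coordinates of $Y$, and let
\[
\phi=(f_1f_2:x_0^6:\dots:x_3^6)\colon\ \PP^3\to\PP^4=\Proj\kk[y_0^2,w_0,\dots,w_3]\subset Y .
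\]
The reduced preimage $\{y_1=0\}$ of $\PP^4$ in $\Ycan$ is the square root of the first coordinate hyperplane. So a factorial stack dominating $\PP^3$ maps to $\Ycan$ over $\phi$ if and only if all multiplicities of the pullback of $C_1+C_2$ are even.

\step{The nine stacks}
Fix $i$, and choose coordinates with $L_i=\{x_0=x_1=0\}$. Substitute $x_0=za_0$ and $x_1=za_1$. Grade $\kk[a_0,a_1,z,x_2,x_3]$ by $\deg z=(0,1)$, $\deg a_j=(1,-1)$ and $\deg x_2=\deg x_3=(1,0)$. The part with degrees in $\ZZ\times0$ is $\kk[x_0,\dots,x_3]$. Hence
\[
[(\AA^5\setminus V(za_0,za_1,x_2,x_3))/\Gm^2]
\]
is an \MD-quotient stack with good moduli space $\PP^3$. We have $f_j=zf_j'$ with $z\nmid f_j'$. Let $\TT_i$ be obtained by taking square roots of all prime factors of $f_1'f_2'$. It satisfies (1). The prime divisor $Z=\{z=0\}$ on $\TT_i$ dominates $L_i$, and its valuation on $\kk(\PP^3)$ is $\mult_{L_i}$.

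\step{Nine divisors on a common target}
Suppose that $\pi\colon\TT\to\PP^3$ is as in (2) and receives maps $\Theta_i$ from all $\TT_i$. The image $\Theta_i(Z)$ lies in some component $F_i$ of $\pi^*C_1$. Then $\Theta_i^*F_i\ge Z$, so
\begin{equation}\label{eq:mult}
\ord_{F_i}(\pi^*C)\le\mult_{L_i}(C)\qquad\text{for every effective divisor $C$ on $\PP^3$.}
\end{equation}
In particular $\ord_{F_i}(\pi^*C_1)=1$. By parity, $F_i$ is also a component of $\pi^*C_2$. Thus the closure of $\pi(F_i)$ is an irreducible subset of $C_1\cap C_2$ containing $L_i$, so it equals $L_i$. Hence $\ord_{F_i}\ge1$ on the maximal ideal of $\OO_{\PP^3,\eta_{L_i}}$, and \eqref{eq:mult} is an equality.

\step{Finite generation}
Let $\TT^0$ be the preimage of $\AA^3=\{x_3\ne0\}$. Since $\pi_*\OO=\OO$, we get
\[
R:=\bigoplus_{n\in\NN^9}H^0\Big(\TT^0,\OO\big(-\textstyle\sum n_iF_i\big)\Big)
=\displaystyle\bigoplus_{n\in\NN^9}\{h\in\kk[x_0,x_1,x_2]\mid\mult_{L_i}h\ge n_i\ \forall i\}.
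\]
This is the ring of functions of a vector bundle over $\TT^0$. That bundle is affine over $\TT^0$, so it has good moduli space $\Spec R$ \cite[Lem.~4.14]{Alper}. A good moduli space of a stack of finite type over $\kk$ is of finite type \cite[Thm.~4.16]{Alper}. So $R$ is finitely generated.

On the other hand, let $B$ be the blow-up of $\PP^2$ in the nine points $f_1=f_2=0$, with hyperplane class $H$ and exceptional curves $E_i$. Sorting polynomials by degree gives
\[
R=\bigoplus_{(d,n)\in\NN\times\NN^9}H^0\big(B,\OO(dH-\textstyle\sum n_iE_i)\big).
\]
Reducible cubics have codimension two among all cubics, so our general pencil contains none. By the Shioda--Tate formula, the elliptic surface $B$ has Mordell--Weil rank $8$. Its infinitely many sections are $(-1)$-curves. The equation of each of them, apart from the $E_i$, spans a graded piece of $R$ and is not a product of homogeneous elements of non-zero degree. So $R$ is not finitely generated, a contradiction.
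\end{proof}

\section{An application to Mori dream quotient stacks}\label{sec:app}

By \cite[Thm.~4.3]{HM}, as improved in \cite{HMT}, a separated \MD-quotient stack whose coarse moduli space is a $\QQ$-factorial Mori dream space arises from the canonical stack by ordinary roots. We extend this to infinite stabilisers. The equivalence of (1) and (3) below is a counterpart for stacks of the description of Cox rings in \cite{HS}. The equivalence with (2) shows that no smaller class of constructions would do in the Main Theorem.

\begin{theorem}\label{thm:app}
Let $X$ be a Mori dream space. For a stack $\pi\colon\XX\to X$ the following are equivalent.
\begin{enumerate}
\item $\XX$ is an \MD-quotient stack with good moduli space $X$, the map $\pi$ contracts no divisor, and its generic fibre has only one point.
\item $\XX$ is the source of the Cox lift of a closed embedding of $X$ into a Mori dream space.
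\item $\XX$ arises from $\Xcan$ by a finite sequence of monomial roots of prime divisors and line bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lift} shows that (2) implies (3). Assume (3). By Proposition~\ref{prop:roots}, $\XX$ is an admissible \MD-quotient stack with good moduli space $X$. At each stage, every prime divisor lies over a prime divisor of $X$. So $\pi$ is a composition of gerbes over a dense open subset of $X$, and (1) follows.

Assume (1), and write $\XX=[U/G_A]$ with Cox ring $S$. Choose generators $a_1,\dots,a_r$ of $A$, with $r\ge1$. Adjoin to $S$ variables $x_{i1},x_{i2}$ of degree $a_i$ and $y_{i1},y_{i2}$ of degree $-a_i$, and call the result $S'$. We use the notation of the proof of Lemma~\ref{lem:md}, with $\tilde A=\ZZ^r$. The ring $\tilde S'$ is a polynomial ring over $\tilde S$, hence factorial. So $S'$ is graded factorial, and the vector bundle
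\[
\YY=[(U\times\AA^{4r})/G_A]=[(\tilde U\times\AA^{4r})/G_{\tilde A}]
\]
over $\XX$ is an \MD-quotient stack. As $\pi_*$ is exact, $\tilde U\to X$ is affine by Serre's criterion. Taking invariants gives a good moduli space $p\colon\YY\to Y$, where $Y$ is a normal variety affine over $X$. The zero section induces a closed embedding $\phi\colon X\to Y$.

Let $Y^0\subset Y$ be the open subset where, for each $i$, at least one of the four functions $x_{ij}y_{ij'}$ is non-zero. Locally over $Y^0$ there are homogeneous units of every degree, so $p$ is an isomorphism over $Y^0$. The complement of $p^{-1}(Y^0)$ is the union of the loci $\{x_{i1}=x_{i2}=0\}$ and $\{y_{i1}=y_{i2}=0\}$, which have codimension two. Then $Y\setminus Y^0$ contains no prime divisor either. Indeed, such a divisor is generically Cartier and $p$ is surjective, so its preimage would contain a divisor.

Thus $Y$ and $\YY$ have the same divisors and rational functions, and $p_*\OO_\YY(D)=\OO_Y(D)$ for every divisor $D$. It follows that $Y$ is a Mori dream space with class group $A$ and Cox ring $S'$. If $\Lambda$ is generated by the divisors $\{x_{i1}=0\}$, then $\Spec_Y\cS=\tilde U\times\AA^{4r}$. Hence $\YY=\Ycan$.

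The zero section $\XX\subset\Ycan$ is an integral closed substack whose generic point is its only point over $q=\phi(\eta_X)$. That point is therefore closed in the fibre, and $\XX=\WW$. As $\XX$ is admissible and $\phi$ is an embedding, the inclusion $\XX\subset\Ycan$ is a terminal polystable lift. By Corollary~\ref{cor:sharp}(3), it is the Cox lift of $\phi$.
\end{proof}

\begin{remark}
A monomial root with $k\ge2$ creates infinite stabilisers. So if $\XX$ has finite stabilisers, all roots in (3) are ordinary, and we recover the result of \cite{HM} quoted above, now in every characteristic.
\end{remark}

\end{document}
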